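\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\sym}{\mathcal{S}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\des}{des}

\begin{document}
\title[Descents and bounded drop size: a short proof]
      {A short proof of the descent formula for permutations with
       bounded drop size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Chung, Claesson, Dukes and Graham showed that the permutations of
  $\{1,\dots,n\}$ with drops of size at most $k$ are counted, according
  to descents, by every $(k+1)$st coefficient of an explicit product.
  We prove their formula for all $n,k\geq 0$ using only the deletion of
  a last entry and the binomial theorem. We also recover their
  generating function and their theorem on symmetry and unimodality.
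\end{abstract}

\maketitle

\section{Introduction}

Descents and drops are two classical statistics on the set $\sym_n$ of
permutations $\pi=\pi_1\dots\pi_n$ of $\{1,\dots,n\}$. A position
$\ell$ is a \emph{descent} if $\pi_\ell>\pi_{\ell+1}$, and it is a
\emph{drop} of \emph{size} $\ell-\pi_\ell$ if $\pi_\ell<\ell$. We write
$\des$ for the number of descents of a permutation, or of any finite
sequence of real numbers. Let $\B_{n,k}$ consist of the permutations in
$\sym_n$ with no drop of size greater than $k$. These are the
permutations sorted by $k$ passes of bubble sort, and they also encode
certain juggling sequences \cite{ccdg}. Put
\begin{equation*}
  B_{n,k}(y)=\sum_{\pi\in\B_{n,k}}y^{\des(\pi)}
  \qquad\text{and}\qquad
  A_n(y)=\sum_{\pi\in\sym_n}y^{\des(\pi)}.
\end{equation*}
Thus $A_n$ is the Eulerian polynomial, and $A_0=B_{0,k}=1$.

The main theorem of Chung, Claesson, Dukes and Graham
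\cite[Thm.~2]{ccdg} says that the coefficient of $y^d$ in $B_{n,k}(y)$
equals the coefficient of $u^{(k+1)d}$ in
\begin{equation}\label{product}
  P_k(u)\,(1+u+\dots+u^k)^{n-k},
\end{equation}
where
\begin{equation}\label{P}
  P_k(u)=\sum_{j=0}^k A_{k-j}(u^{k+1})\,(u^{k+1}-1)^j
         \sum_{i=j}^k\binom{i}{j}u^{-i}.
\end{equation}
For instance, $P_2(u)=1+u+2u^2+u^3+u^4$. With $n=4$ and $k=2$, the
coefficients of \eqref{product} are
$\mathbf{1},3,7,\mathbf{10},12,10,\mathbf{7},3,1$, and
$B_{4,2}(y)=1+10y+7y^2$.

The proof in \cite{ccdg} obtains a recurrence for $B_{n,k}$ by counting
the permutations whose descent set contains a given set, and summing
over all such sets. It then solves the recurrence by means of roots of
unity, Cramer's rule, Vandermonde determinants and the elementary
symmetric functions of the characteristic roots. Hyatt \cite{hyatt}
observed that this calculation allows arbitrary initial values, and
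applied it to signed permutations. Song and Yan \cite{song_yan} gave
another approach to the polynomials $B_{n,k}$, through permutations in
a Ferrers board.

The closest later work is that of Chung and Graham \cite{chung_graham},
who interpreted all the coefficients of \eqref{product} by keeping
track of the last entry of a permutation (see also Chen and Chen
\cite{chen_chen}). Their result contains the formula for $n\geq k$. A
proof along that route has to identify \eqref{P} as an enumerator of
permutations, account for the remaining factors, and treat separately
the small $n$ for which \eqref{product} is not a polynomial. We too
keep track of the last entry. For unrestricted permutations, the
resulting rule \eqref{pascal} is equivalent, by reversal and
complementation, to a recurrence of Conger \cite[Sec.~3]{conger}.

The statements in this paper are known; our contribution is the proof.
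We keep the recurrence of \cite{ccdg}, but replace both its derivation
and its solution. The main observation is that
\begin{equation*}
  u=1+\frac{u^{k+1}-1}{1+u+\dots+u^k}.
\end{equation*}
Expand the $i$th power of this identity by the binomial theorem. The
case $i=k+1$ shows that the sampled terms of \eqref{product} satisfy
the recurrence, and the cases $i\leq k$ show that they have the right
initial values. No characteristic roots, determinants, identities for
Eulerian polynomials or interpretation of $P_k$ are needed, and all
$n\geq0$ are covered together.

Section~\ref{sec_B} contains the whole proof and relies on no outside
result. In Section~\ref{sec_P} we deduce the interpretation of Chung
and Graham and the symmetry and unimodality of $P_k$.

\section{The polynomials $B_{n,k}(y)$}\label{sec_B}

Fix $k\geq0$, and abbreviate $B_{n,k}(y)$ to $B_n$.

\subsection{Obtaining the recurrence}

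\begin{theorem}\label{thm_rec}
  We have $B_n=A_n(y)$ for $0\leq n\leq k$, and
  \begin{equation}\label{rec}
    yB_n=\sum_{j=0}^{k+1}\binom{k+1}{j}(y-1)^jB_{n-j}
    \qquad\text{for }n>k.
  \end{equation}
\end{theorem}

To prove this, we append one letter to each permutation and lower that
letter a step at a time. For $n,i\geq0$, let
\begin{equation*}
  E_{n,i}=\sum_{\pi\in\B_{n,k}}
          y^{\des(\pi_1,\,\dots,\,\pi_n,\;n-i+\frac12)}.
\end{equation*}

\begin{example}
  For $k=1$ we have $\B_{3,1}=\{123,132,213,312\}$. Appending
  $\frac72$, $\frac52$ and $\frac32$ gives $E_{3,0}=1+3y$,
  $E_{3,1}=3y+y^2$ and $E_{3,2}=y+3y^2$, respectively.
\end{example}

\begin{lemma}\label{lem}
  For $0\leq i\leq\min(n,k+1)$,
  \begin{equation}\label{binom_E}
    E_{n,i}=\sum_{j=0}^{i}\binom{i}{j}(y-1)^jB_{n-j}.
  \end{equation}
\end{lemma}

\begin{proof}
  Let $0\leq i<\min(n,k+1)$. Given $\pi\in\sym_n$ with $\pi_n=n-i$,
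  delete the last entry and subtract $1$ from each entry larger than
  it. This is a bijection $\pi\mapsto\sigma$ onto $\sym_{n-1}$. Entries
  smaller than $n-i$ keep their values and positions, and no other
  entry of $\pi$ or $\sigma$ can give a drop of size greater than
  $i\leq k$. So $\pi\in\B_{n,k}$ if and only if $\sigma\in\B_{n-1,k}$.
  Since $\pi$ has the same relative order as
  $(\sigma_1,\dots,\sigma_{n-1},n-i-\frac12)$, we get
  \begin{equation}\label{last}
    \sum_{\pi\in\B_{n,k},\ \pi_n=n-i}y^{\des(\pi)}=E_{n-1,i}.
  \end{equation}
  Lowering the appended letter from $n-i+\frac12$ to $n-i-\frac12$
  changes the term of $\pi$ in $E_{n,i}$ only if $\pi_n=n-i$, and then
  changes it from $y^{\des(\pi)}$ to $y^{\des(\pi)+1}$. Hence
  \begin{equation}\label{pascal}
    E_{n,i+1}=E_{n,i}+(y-1)E_{n-1,i}.
  \end{equation}
  As $E_{n,0}=B_n$, the lemma follows by induction on $i$ and Pascal's
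  rule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rec}]
  If $n\leq k$, then $\B_{n,k}=\sym_n$. If $n>k$, then every
  $\pi\in\B_{n,k}$ has $\pi_n>n-k-\frac12$, so $E_{n,k+1}=yB_n$. Now
  take $i=k+1$ in \eqref{binom_E}.
\end{proof}

Moving the term $j=0$ of \eqref{rec} to the left and dividing by $y-1$
expresses $B_n$ in terms of its $k+1$ predecessors, as in
\cite[Thm.~1]{ccdg}. So Theorem~\ref{thm_rec} determines the sequence
$(B_n)$. Equivalently, as one sees by clearing the denominator and
comparing coefficients of $z^n$,
\begin{equation*}
  \sum_{n\geq0}B_nz^n=
  \frac{\displaystyle 1+\sum_{t=1}^k\Bigl(A_t(y)-\sum_{j=1}^t
        \binom{k+1}{j}(y-1)^{j-1}A_{t-j}(y)\Bigr)z^t}
       {\displaystyle 1-\sum_{j=1}^{k+1}\binom{k+1}{j}(y-1)^{j-1}z^j}.
\end{equation*}

\subsection{Solving the recurrence by the binomial theorem}

We work in the field $\mathbb{Q}((u))$ of formal Laurent series, where
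\eqref{product} makes sense for $n<k$ as well. Put
\begin{equation*}
  y=u^{k+1}
  \qquad\text{and}\qquad
  \rho=1+u+\dots+u^k=\frac{y-1}{u-1}.
\end{equation*}
For a series $f$, let $L(f)$ be the sum of those terms of $f$ whose
exponents are divisible by $k+1$. The map $L$ is linear, and it
commutes with multiplication by polynomials in $y$.

\begin{theorem}\label{thm_main}
  For all $n,k\geq0$ we have $B_n=L(P_k\,\rho^{n-k})$. That is, the
  coefficient of $u^{(k+1)d}$ in \eqref{product} is the number of
  permutations in $\B_{n,k}$ with $d$ descents.
\end{theorem}

\begin{proof}
  Let $C_n=L(P_k\,\rho^{n-k})$. Since $u=1+(y-1)\rho^{-1}$, the
  binomial theorem gives
  \begin{equation}\label{binom_C}
    L(u^iP_k\,\rho^{n-k})=\sum_{j=0}^{i}\binom{i}{j}(y-1)^jC_{n-j}
    \qquad\text{for }0\leq i\leq n.
  \end{equation}

  First take $n>k$ and $i=k+1$. The left side of \eqref{binom_C} is
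  then $yC_n$, so the sequence $(C_n)$ satisfies the recurrence
  \eqref{rec}.

  Next take $n=k$ and $0\leq i\leq k$. With its two sums interchanged,
  \eqref{P} reads
  \begin{equation*}
    P_k=\sum_{m=0}^k u^{-m}\sum_{j=0}^m\binom{m}{j}(y-1)^jA_{k-j}(y).
  \end{equation*}
  Only the term $m=i$ contributes to $L(u^iP_k)$, because
  $|i-m|\leq k$. Thus \eqref{binom_C} becomes
  \begin{equation*}
    \sum_{j=0}^i\binom{i}{j}(y-1)^jA_{k-j}(y)
    =\sum_{j=0}^i\binom{i}{j}(y-1)^jC_{k-j}.
  \end{equation*}
  Taking $i=0,1,\dots,k$ in turn gives $C_{k-i}=A_{k-i}(y)$.

  By Theorem~\ref{thm_rec}, the sequences $(B_n)$ and $(C_n)$ have the
  same recurrence and the same initial values, so they are equal.
\end{proof}

This argument treats $A_0,\dots,A_k$ as arbitrary polynomials. It
therefore also proves the version with general initial values that is
used in \cite{hyatt}.

\section{The coefficients of $P_k(u)$}\label{sec_P}

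Comparing the two binomial sums \eqref{binom_E} and \eqref{binom_C}
identifies the coefficients of \eqref{product} that
Theorem~\ref{thm_main} skips. The result is due to Chung and Graham
\cite{chung_graham}. Multiplying it by $u^k$ gives the form stated in
\cite[Sec.~1]{chen_chen}.

\begin{corollary}\label{cor}
  For $n\geq k$, with $y=u^{k+1}$,
  \begin{equation*}
    P_k\,\rho^{n-k}=\sum_{i=0}^k u^{-i}E_{n,i}
    =\sum_{\pi\in\B_{n+1,k}}u^{(k+1)\des(\pi)-(n+1-\pi_{n+1})}.
  \end{equation*}
\end{corollary}

\begin{proof}
  Sorting exponents modulo $k+1$ shows that
  $f=\sum_{i=0}^k u^{-i}L(u^if)$ for every series $f$. For
  $f=P_k\,\rho^{n-k}$ we have $L(u^if)=E_{n,i}$, by \eqref{binom_E},
  \eqref{binom_C} and Theorem~\ref{thm_main}. The second equality
  follows from \eqref{last} with $n+1$ in place of $n$.
\end{proof}

We finish with \cite[Thm.~4]{ccdg}. A similar induction, stated for
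refined Eulerian numbers, appears in \cite{conger}.

\begin{theorem}
  For every $k\geq0$, $P_k(u)$ is a polynomial of degree $k^2$ with a
  symmetric and unimodal sequence of coefficients.
\end{theorem}

\begin{proof}
  For $n=k$, Corollary~\ref{cor} writes $P_k$ as a sum of powers of $u$
  indexed by $\sym_{k+1}$. The identity permutation has exponent $0$,
  and all other exponents are positive. Replacing each $\pi_\ell$ by
  $k+2-\pi_\ell$ changes an exponent $t$ into $(k+1)k-k-t=k^2-t$. This
  gives the degree and the symmetry.

  For $t\in\mathbb{Z}$, let $p_k(t)\geq0$ be the coefficient of $u^t$
  in $P_k$. We prove unimodality by induction on $k$, starting from
  $P_0=1$. By symmetry, it suffices to show that $p_k(t)\geq p_k(t-1)$
  for $1\leq t\leq k^2/2$. Write $t=(k+1)d-i$ with $0\leq i\leq k$. By
  Corollary~\ref{cor}, $p_k(t)$ is the coefficient $[y^d]E_{k,i}$.

  If $i=k$, then $E_{k,k}=yE_{k,0}$ gives $p_k(t)=p_k(t-1)$. If $i<k$,
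  put $s=kd-i$. The polynomial $E_{k-1,i}$ is a sum over all of
  $\sym_{k-1}$, so it is the same for the bounds $k$ and $k-1$. Hence
  \eqref{pascal} and Corollary~\ref{cor} give
  \begin{equation*}
    p_k(t)-p_k(t-1)=[y^d]\,(1-y)E_{k-1,i}=p_{k-1}(s)-p_{k-1}(s-k).
  \end{equation*}
  Now $s=t-d\leq kt/(k+1)$, so $2s\leq k^3/(k+1)<k^2-k+1$, and thus
  $s+(s-k)<(k-1)^2$. It follows that $s$ is nearer than $s-k$ to the
  centre of symmetry $(k-1)^2/2$ of $p_{k-1}$. The induction hypothesis
  gives $p_{k-1}(s)\geq p_{k-1}(s-k)$, as required.
\end{proof}

\end{document}
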